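\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath,url}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{cla}{Claim}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\BS}{\textnormal{BS}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Two-dimensional groups with quadratic Dehn function]{Two-dimensional groups with quadratic Dehn function and distorted cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every rational number $\alpha$ with $1<\alpha<2$, we construct a group with a finite aspherical presentation and quadratic Dehn function, containing a cyclic subgroup with distortion $n^\alpha$. Thus Euclidean isoperimetric inequalities in all dimensions do not prevent distortion. No exponent greater than $2$ can occur in this way. Also, we prove that in an automatic group of cohomological dimension two, all cyclic subgroups are undistorted.
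\end{abstract}

\section{Introduction}

A quadratic \emph{Dehn function} is one of the weakest signs of non-positive curvature that a finitely presented group can show; see \cite{Bridson} for background. One would like to know which algebraic consequences of non-positive curvature can be recovered from isoperimetric inequalities. The most basic consequence is that infinite cyclic subgroups are \emph{undistorted}: if $x$ has infinite order, the word length $|x^N|$ is bounded below by a positive multiple of $N$. This holds in biautomatic groups \cite{GS}, and more generally in semihyperbolic groups \cite{AB}, which include CAT(0) groups.

A quadratic Dehn function alone is not enough. The five-dimensional Heisenberg group has one \cite{Allcock}, and Cornulier and Tessera \cite{CT} embedded the Baumslag-Solitar groups $\BS(1,n)$ into metabelian groups that have one. Both constructions use extra dimensions to fill loops, and the difficulty can reappear there: this Heisenberg group fails the Euclidean isoperimetric inequality for $2$-cycles \cite{Young}. The next question is therefore whether a group with a finite classifying space, satisfying the Euclidean isoperimetric inequalities in \emph{all} dimensions, can have a distorted cyclic subgroup. We show that it can, already in dimension two, where there are no higher cycles to fill.

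\begin{thmm}\label{main}
For every rational number $\alpha$ with $1<\alpha<2$, there is a group with a finite aspherical presentation and quadratic Dehn function, containing an element $x$ such that $|x^N|$ lies between two positive multiples of $N^{1/\alpha}$ for all $N\ge 1$.
\end{thmm}

These groups embed in no semihyperbolic group, although their filling functions are in every dimension those of a CAT(0) $2$-complex containing a flat. Earlier results in dimension two pointed the other way. Gersten \cite{Gersten} proved that a group with a finite aspherical presentation containing $\BS(1,2)$ satisfies no polynomial isoperimetric inequality. In the snowflake groups of Brady and Bridson \cite{BB}, cyclic distortion $n^\alpha$ comes with Dehn function $n^{2\alpha}$. Munro and Petyt \cite[Theorem~6.8]{MP} proved that distortion of a vertex group in any tubular group forces a superquadratic Dehn function.

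Our second result shows that the bound $2$ in Theorem \ref{main} cannot be raised, and that automatic groups behave differently.

\begin{thmm}\label{main'}
Let $G$ be a finitely presented group of rational cohomological dimension at most two, and let $x\in G$ have infinite order.
\begin{enumerate}
\item If the Dehn function of $G$ is at most quadratic, there is $c>0$ such that $\max_{1\le j\le N}|x^j|\ge c\sqrt N$ for all $N\ge 1$.
\item If $G$ is automatic, then $\langle x\rangle$ is undistorted.
\end{enumerate}
\end{thmm}

Whether cyclic subgroups of automatic groups are undistorted is a question going back to the work of Gersten and Short \cite{GS}; see the list of problems in \cite{Kapovich}. Theorem \ref{main'} settles it in dimension two. We do not settle it in higher dimension.

\medskip

The groups of Theorem \ref{main} are elementary and are given by explicit presentations. As in a Baumslag-Solitar group, powers of $x$ can be shortened again and again by conjugation, but each shortening has to wait for a \emph{timer}, and the timers get slower and slower. The idea of timing a conjugation by the growth of words under an automorphism comes from the $S$-machines of Sapir, Birget and Rips \cite{SBR}. The proof of Theorem \ref{main'} combines Gromov's topological overlap argument \cite{Gromov} with the pumping lemma.

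\subsection*{Organisation}
Section \ref{ConstructionSection} describes the groups and states Theorem \ref{gaga}, a precise form of Theorem \ref{main}. Section \ref{GeneralSection}, which is independent of the others, proves Theorem \ref{main'}. Section \ref{TimerSection} contains the technical lemmas on van Kampen diagrams, and Section \ref{ProofSection} deduces Theorem \ref{gaga} from them.

\section{Construction of the groups}\label{ConstructionSection}

We write $A\ls B$ if $A\le CB$ for a constant $C$ that depends only on the group and on the data fixed with it, and $A\approx B$ if $A\ls B\ls A$. The Dehn function of the fundamental group of a finite $2$-complex can be computed from the areas of null-homotopic edge loops in that complex.

Fix positive integers $l<m<2l$ and put $\alpha=m/l$; note that $l\ge 2$. For $i\in\Z/m\Z$, choose $\lambda_i\in\{1,2\}$ so that $\lambda_0=2$ and exactly $l$ of the $\lambda_i$ equal $2$. Put $c_0=1$, and $c_i=0$ for $i\ne 0$.

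For each $i$ we define a graph $\Gamma_i$ and a $2$-complex $K_i\supset\Gamma_i$. We omit the index $i$ from the names of their cells, and $j$ ranges over $\Z/3\Z$. The graph $\Gamma_i$ has three vertices $u_j$, a loop $a_j$ at $u_j$, and an edge $e_j$ from $u_{j-1}$ to $u_j$. Put
$$r_0=\lambda_i,\qquad r_1=r_2=-1,\qquad E=e_1e_2e_0.$$
To obtain $K_i$, add a loop $t_j$ at $u_j$, write $d_j=t_ja_j^{-r_j}$, and attach $2$-cells according to the relations
\begin{align}
t_ja_j&=a_jt_j,\tag{R1}\\
t_{j-1}e_j&=e_jd_j.\tag{R2}
\end{align}
Thus $K_i$ is a cycle of three tori joined by annuli. It is also the mapping torus of the homotopy equivalence of $\Gamma_i$ given by $a_j\mapsto a_j$, $e_j\mapsto e_ja_j^{r_j}$. So it is aspherical, and $\pi_1(\Gamma_i)$ injects into $\pi_1(K_i)$.

Next we join $K_i$ to $K_{i+1}$, marking the cells of the latter with a prime. Add an edge $s_1$ from $u_0$ to $u_1'$, an edge $s_2$ from $u_0$ to $u_2'$, and $2$-cells according to
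\begin{gather}
a_0s_1=s_1a_1',\qquad a_0s_2=s_2a_2',\tag{R3}\\
Es_2=s_1e_2'(a_2')^{c_i},\qquad Es_1=s_2e_0'e_1'(a_1')^{c_i}.\tag{R4}
\end{gather}
Let $Y$ be the resulting finite $2$-complex and let $G=\pi_1(Y)$.

The cells just added form a cylinder over a graph $\Theta$. This graph has two vertices $1,2$, a loop at each of them, an edge $y_1$ from $1$ to $2$, and an edge $y_2$ from $2$ to $1$. The cylinder is attached to $\Gamma_i$ by the immersion sending both loops to $a_0$ and both $y_1,y_2$ to $E$. It is attached to $\Gamma_{i+1}$ by the map sending the loops to $a_1',a_2'$ and
$$y_1\mapsto e_2'(a_2')^{c_i},\qquad y_2\mapsto e_0'e_1'(a_1')^{c_i},$$
which is a homotopy equivalence onto a subgraph. Hence $Y$ is a graph of aspherical spaces with $\pi_1$-injective attaching maps. So $Y$ is aspherical, and each $\pi_1(K_i)$ injects into $G$. Collapsing a maximal tree gives a finite aspherical presentation of $G$.

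\begin{thm}\label{gaga}
The group $G$ has quadratic Dehn function. The element $x$ represented by the loop $Ea_0$ in $\Gamma_0$ satisfies $|x^N|\approx N^{1/\alpha}$ for $N\ge 1$.
\end{thm}

Let us check at once that $|x^N|\ls N^{1/\alpha}$. For $h\in\Z$, consider the loop $p_i(h)=e_1a_1^he_2a_2^he_0$ in $\Gamma_i$. The relations give
$$t_0^{-h}\,p_i(h)\,t_0^h=Ea_0^{\lambda_ih},\qquad s_2^{-1}(Ea_0^k)^2s_2=e_0'\,p_{i+1}(k+c_i)\,(e_0')^{-1}.$$
So $p_i(h)^2$ is conjugate to $p_{i+1}(\lambda_ih+c_i)$, by a path of length $|h|+2$. The real numbers
$$\xi_i=-\frac{\lambda_1\cdots\lambda_{i-1}}{2^l-1}\qquad(1\le i\le m),$$
with indices extended periodically, satisfy
\begin{equation}\label{xi}
\xi_{i+1}=\lambda_i\xi_i+c_i,\qquad \xi_i\notin\Z.
\end{equation}
Define $h_1=2$ and $h_{j+1}=\lambda_jh_j+c_j$. By \eqref{xi}, $h_j\approx\lambda_1\cdots\lambda_{j-1}\approx 2^{j/\alpha}$. Since $x^2$ is conjugate to $p_1(h_1)$, induction shows that $x^{2^j}$ is conjugate to $p_j(h_j)$ by a path of length $\ls h_1+\dots+h_j\ls 2^{j/\alpha}$. Therefore $|x^{2^j}|\ls 2^{j/\alpha}$, and the binary expansion of $N$ gives $|x^N|\ls N^{1/\alpha}$.

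\begin{rem}
In the diagram that shortens $x^{2^J}$ in this way, the $j$-th layer consists of $2^{J-j}$ pieces of area $\approx 2^{2j/\alpha}$. Since $\alpha<2$, the last layer dominates, and the area is quadratic in the length of the short word, even though the long word $x^{2^J}$ lies on the boundary. The picture is that of one half of a Grushin plane. The constant $c_0$ is there to make the $\xi_i$ non-integral: otherwise some $p_i(h)$ would be conjugate to a proper power of itself.
\end{rem}

\section{A general result and further comments}\label{GeneralSection}

In this section only, $G$ and $x$ are as in Theorem \ref{main'}. Let $X$ be the Cayley $2$-complex of a finite presentation of $G$; chains have rational coefficients. The hypothesis on the dimension implies that the module $Z_1(X)$ of $1$-cycles is projective over $\Q G$. So the surjection $\partial:C_2(X)\to Z_1(X)$ has a $G$-equivariant linear section $\theta$.

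Choose a word $w(g)$ representing each $g\in G$. Let $[g,g']$ be the path labelled $w(g^{-1}g')$ starting at $g$, viewed also as a $1$-chain. For integers $a,b,c$, put
$$f_0(a)=x^a,\qquad f_1(a,b)=[x^a,x^b],$$
$$f_2(a,b,c)=\theta\big(f_1(b,c)-f_1(a,c)+f_1(a,b)\big).$$
The following proposition is Gromov's overlap argument \cite{Gromov}, followed by an averaging over $\langle x\rangle$.

\begin{prop}\label{overlap}
There is $\eps>0$ such that, for every $N\ge1$, there are $k\in\{0,1,2\}$ and $\mathbf a\in\{1,\dots,2N\}^{k+1}$ for which the support of $f_k(\mathbf a)$ contains at least $\eps N$ cells of a single $\langle x\rangle$-orbit.
\end{prop}

\begin{proof}
Let $I=\{1,\dots,N\}$. View functions $I^{k+1}\to\Q$ as $k$-cochains, with the usual coboundary $\delta$. The \emph{density} of a cochain is the proportion of tuples at which it is non-zero. If $z$ is a $k$-cocycle with $k\ge 1$, then $z=\delta(z(a,\cdot))$ for every $a\in I$. By averaging over $a$, we see that $z$ has a primitive of no greater density.

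For a $k$-cell $e$ of $X$, let $e^*(\mathbf a)$ be the coefficient of $e$ in $f_k(\mathbf a)$. Only finitely many of these cochains are non-zero. In terms of incidence numbers, we have $\delta e^*=\sum_{e'}[e':e]\,e'^*$. When $k=2$ this reads $\delta e^*=0$, which holds because $\theta$ is linear.

Let $M$ bound the number of $(k+1)$-cells incident to a $k$-cell, put $\eta=1/(M^2+M+2)$, and suppose that every $e^*$ has density at most $\eta$. For each $2$-cell $D$, choose a primitive $P_D$ of $D^*$ of density at most $\eta$. For each edge $e$, the cochain $e^*-\sum_D[D:e]P_D$ is a cocycle of density at most $(M+1)\eta$; choose a primitive $P_e$ with the same bound. We always take $0$ as the primitive of $0$. For each vertex $o$, the cochain $o^*-\sum_e[e:o]P_e$ is a $0$-cocycle, hence a constant. Its density is at most $(M^2+M+1)\eta<1$, so it is zero. Summing over $o$ gives
$$1=\sum_o o^*=\sum_e\Big(\sum_o[e:o]\Big)P_e=0,$$
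which is absurd.

So some $k$-cell $e$ lies in the support of $f_k(\mathbf a)$ for at least $\eta N^{k+1}$ tuples $\mathbf a\in I^{k+1}$. Adding $j$ to all entries of $\mathbf a$ translates $f_k(\mathbf a)$ by $x^j$. Hence each of the $N$ distinct cells $x^je$, $0\le j<N$, lies in the support for at least $\eta N^{k+1}$ tuples in $\{1,\dots,2N\}^{k+1}$. Averaging over these tuples gives the result with $\eps=\eta/8$.
\end{proof}

\begin{proof}[{\rm \bf Proof of Theorem \ref{main'}}]
Put $R=\max_{1\le j\le 2N}|x^j|$.

(1) Take the words $w(g)$ geodesic. A loop of area $A$ is, as a $1$-cycle, a sum of at most $A$ relator loops, so its image under $\theta$ is supported on $\ls A$ cells. Thus all the chains in Proposition \ref{overlap} are supported on $\ls R^2$ cells, and $N\ls R^2$.

(2) Take the words $w(g)$ from an automatic structure with unique representatives. Then $w(g)$ has length $\ls|g|+1$, and the paths $[g,y]$ and $[g,y']$ fellow travel when $y,y'$ are adjacent \cite[Chapter~2]{ECH}. Suppose that $\langle x\rangle$ is distorted. By subadditivity, $|x^j|/j\to 0$, so that $R=o(N)$.

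Let $s$ be the number of states of a deterministic automaton accepting the words $w(g)$. We claim that $[1,g]$ visits any orbit $\langle x\rangle y$ at most $s$ times. Otherwise $w(g)=uvu'$, where $v$ is non-empty, the prefixes $u$ and $uv$ lead to the same state, and $uv=x^ju$ in $G$ for some $j\in\Z$. Then $uv^ku'$ is accepted for every $k\ge 1$ and represents $x^{jk}g$. This gives $k\ls|x^{jk}|+|g|+1$ for all $k$, contradicting $|x^{jk}|=o(k)$.

The claim also holds for the translated paths $[x^a,y]$. A bounded neighbourhood of an orbit of cells meets a bounded number of orbits of vertices. It follows that a bounded neighbourhood of $[x^a,y]$ contains a bounded number of cells of any one orbit.

Now let $a,b,c\in\{1,\dots,2N\}$. The cycle $f_1(b,c)-f_1(a,c)+f_1(a,b)$ is the sum, over the $\ls R$ edges $(y,y')$ of $[x^b,x^c]$, of the cycles $[x^a,y]+(y,y')-[x^a,y']$. By fellow travelling, such a cycle is a sum of loops of bounded length, each passing through a vertex of $[x^a,y]$. Its image under $\theta$ is therefore supported in a bounded neighbourhood of $[x^a,y]$. So the support of $f_2(a,b,c)$ contains $\ls R$ cells of any one orbit, and the same is true for $f_0$ and $f_1$. Proposition \ref{overlap} gives $N\ls R=o(N)$, a contradiction.
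\end{proof}

\begin{rem}
The groups of Theorem \ref{main} are thus not automatic, and embed in no automatic group of dimension two. We do not know whether they admit a synchronous combing by quasi-geodesics. The last step above uses regularity of the language, and would not apply to such a combing.
\end{rem}

\section{Reduction to timers}\label{TimerSection}

We return to the complex $Y$. Let $D$ be a van Kampen diagram of minimal area for an edge loop of length $n\ge 1$. Every subdiagram of $D$ has minimal area, and no two cells of $D$ are mirror images across a common edge. The aim of this section is Proposition \ref{ordinary}: apart from two explicit configurations, the words that cross $D$ have linear length.

\subsection*{Corridors and regions}
The $s$-edges and the cells (R3), (R4) of $D$ form disjoint \emph{corridors}, possibly without cells. By minimality, each corridor reads a reduced path in $\Theta$. No corridor is closed, since $\pi_1(\Theta)$ injects into $G$. A corridor from $K_i$ to $K_{i+1}$ has an \emph{output side}, a path in $\Gamma_i$, and an \emph{input side}, a path in $\Gamma_{i+1}$. If $\sigma$ is a side, $\sigma^*$ denotes the other side of the same corridor.

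Removing the corridors leaves \emph{regions}, each a diagram over some $K_i$. Regions and corridors are the vertices and edges of a tree. The boundary of a region $v$ consists of sides and of subpaths of $\partial D$, possibly of length zero, which we call \emph{free arcs}. Let $n_v$ be the number of vertices on these free arcs, counted as positions on the arcs. Then $n_v\ge 1$ and $\sum_vn_v\le n+1$.

For a side $\sigma$ of $v$, let $\mu(\sigma)$ be the sum of the $n_{v'}$ over all regions $v'$ separated from $v$ by the corridor of $\sigma$. Sums over $\sigma'$ will always range over the sides of $v$. We have
\begin{equation}\label{mu}
\sum_{\sigma'}\mu(\sigma')\le n+1,\qquad \mu(\sigma^*)=n_v+\sum_{\sigma'\ne\sigma}\mu(\sigma').
\end{equation}

\subsection*{Syllables}
The letters $e_j^{\pm1}$ cut a side into \emph{syllables}, possibly empty. A syllable $z$ at the vertex $u_j$ has \emph{type} $j$; it is a word in $a_j^{\pm1}$. We denote its exponent sum by $k(z)$ and define its \emph{size} as $\|z\|=1+|k(z)|$. Its length is at most $1+\|z\|$.

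A syllable lying between two $e$-letters is \emph{straight} if it appears as $(e_jze_{j+1})^{\pm1}$; in this case we always read it in the direction from $e_j$ to $e_{j+1}$. Otherwise it lies between two mutually inverse letters and is \emph{turning}. The following facts are read off from (R3) and (R4).
\begin{itemize}
\item Syllables of type $1$ or $2$ on an output side, and of type $0$ on an input side, are empty and straight. We call them \emph{locked}.
\item The other syllables of $\sigma$ and $\sigma^*$ correspond bijectively, as \emph{partners}, and the exponents of partners differ by at most $1$ in absolute value.
\item A straight unlocked syllable of exponent $k$ on an output side in $\Gamma_i$ has a straight partner of exponent $k+c_i$.
\item A turning syllable has non-zero exponent, and its partner is turning, of the same size. The two (R4)-cells flanking it both lie over $y_1$ or both lie over $y_2$.
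\end{itemize}
A turning syllable of an input side is \emph{loose} if the cells flanking it lie over $y_1$, or equivalently if it lies between two letters $e_2^{\pm1}$.

\subsection*{Bands and polygons}
Fix a region $v$ over $K_i$. Giving each $t_j$ the value $1$ and the other edges the value $0$ defines a \emph{height} function on the vertices of $v$, constant on each side.

The $e$-edges and the cells (R2) of $v$ form disjoint \emph{bands}, possibly without cells. By minimality, an $e_j$-band runs between reduced words $t_{j-1}^h$ and $d_j^h$, where $h$ is the difference of the heights of its ends. No band is closed, and the number of cells in a band is $|h|\le n_v$.

Removing the bands leaves \emph{polygons}. A polygon of \emph{type} $j$ is a diagram over the torus $\langle a_j,t_j\rangle$. Its boundary consists of syllables, parts of free arcs, and powers of $t_j$ or $d_j$ along bands. Polygons and bands are the vertices and edges of a tree $\mathcal T_v$.

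No band joins a side to itself. Indeed, an innermost such band would enclose a single turning syllable, and a non-zero power of $a_j$ is not equal to a power of $t_j$ or $d_j$. So the syllables of a side lie on distinct polygons, which form an embedded path in $\mathcal T_v$.

\begin{lem}\label{one}
Every syllable $z$ of a side $\sigma$ satisfies $|k(z)|\le 4\mu(\sigma)$.
\end{lem}

\begin{proof}
We use induction on $\mu(\sigma)$, and may assume that $z$ is unlocked. Its partner lies on a polygon $\Pi$ of the region $v'$ containing $\sigma^*$. The bands bounding $\Pi$ cut off disjoint arcs of $\partial v'$, and the height changes only along free arcs. So these bands have at most $n_{v'}$ cells in all, and they contribute at most $2n_{v'}$ to the $a$-exponent sum of $\partial\Pi$. Free arcs contribute at most $n_{v'}$. Each side $\sigma''\ne\sigma^*$ of $v'$ contributes at most one syllable. Since the exponent sum is zero, induction and \eqref{mu} give
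$$|k(z)|\le 1+3n_{v'}+\sum_{\sigma''\ne\sigma^*}4\mu(\sigma'')\le4\mu(\sigma).\qedhere$$
\end{proof}

\subsection*{Overlaps}
The paths of two distinct sides $\sigma,\sigma'$ in $\mathcal T_v$ meet in a segment, possibly empty. If this segment has at least four edges, we call it an \emph{overlap}, and its non-extremal vertices are its \emph{interior polygons}. An interior polygon is bounded by two bands joining $\sigma$ to $\sigma'$, a syllable $z$ of $\sigma$, and a syllable $z'$ of $\sigma'$.

Let $h$ be the height of $\sigma'$ minus the height of $\sigma$. Either $z$ and $z'$ are both turning, of the same size, or they are both straight, and then
\begin{equation}\label{rate}
k(z')=k(z)+r_jh,
\end{equation}
where $j$ is their type. There are three kinds of overlaps.

\begin{itemize}
\item \emph{Ridges: two output sides.} Adjacent polygons have different types, so some interior polygon has two locked syllables. Hence $h=0$ by \eqref{rate}, and the interior polygons have area zero. Each band of the overlap is an edge shared by two (R4)-cells. These are not mirror images, so one lies over $y_1$ and the other over $y_2$.

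\item \emph{Timers: $\sigma$ is an input side and $\sigma'$ an output side.} Every interior polygon has one locked syllable, so both of its syllables are straight. The types of the interior polygons therefore run cyclically, and all three occur. By \eqref{rate}, the unlocked syllable has exponent $h$ in types $1$ and $2$, and exponent $\lambda_ih$ in type $0$. We call $h$ the \emph{duration} of the timer.

\item \emph{Strings: two input sides.} No interior polygon has type $0$. Otherwise $h=0$, and the input sides of two (R4)-cells would share an $e$-edge. This edge determines the cell, so the two cells would be mirror images.
\end{itemize}

\subsection*{Blocks}
For $\eps\in\{0,1\}$, an \emph{$\eps$-block} is a connected component of the subforest of $\mathcal T_v$ spanned by the polygons of types $\eps-1$ and $\eps$. Every polygon lies in one or two blocks. A block is \emph{inner} if all its polygons are interior to one overlap, and \emph{outer} otherwise. We write $\|Z\|$ for the sum of the sizes of the syllables on the polygons of a block $Z$.

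A block that is inner to a string contains no polygon of type $0$. So it is a single polygon bounded by two $e_2$-bands. Consequently, every syllable satisfies at least one of the following:
\begin{itemize}
\item[(a)] it lies in an outer block;
\item[(b)] its polygon is interior to a ridge or a timer;
\item[(c)] it is loose, and its polygon is interior to a string.
\end{itemize}

We shall use one fact about planar graphs. A finite simple planar graph can be oriented so that every vertex has at most five outgoing edges. So, by \eqref{mu}, if $\Lambda$ is such a graph whose vertices are the sides of $v$, then
\begin{equation}\label{planar}
\sum_{\{\sigma,\sigma'\}\text{ edge of }\Lambda}\min(\mu(\sigma),\mu(\sigma'))\le 5(n+1).
\end{equation}
This applies in particular to the graph joining two sides when they have an overlap.

\begin{lem}\label{blocks}
Let $v$ be a region.
\begin{enumerate}
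\item For each side $\sigma$ of $v$, the sum of $\|Z\|$ over the outer blocks meeting $\sigma$ is $\ls n_v+\sum_{\sigma'\ne\sigma}\mu(\sigma')=\mu(\sigma^*)$.
\item The sum of $\|Z\|$ over all outer blocks of $v$ is $\ls n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be an $\eps$-block, and let $\beta(Z)$ be the number of vertices of free arcs lying on its polygons. Then $\sum_Z\beta(Z)\le 2n_v$. We first show that for every side $\sigma$ meeting $Z$,
\begin{equation}\label{balance}
\|Z\|\ls\beta(Z)+\sum_{\sigma'\ne\sigma,\ \sigma'\text{ meets }Z}\mu(\sigma').
\end{equation}

The syllables of a given side that lie in $Z$ are consecutive. They alternate between two types, one of which is locked. A locked syllable is straight, so it can only come first or last among them. Hence there are at most three, and only one is unlocked.

Define a $1$-cochain $\chi$ on the two tori and the annulus over which $Z$ lies by
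\begin{gather*}
\chi(t_{\eps-1})=1,\qquad \chi(a_{\eps-1})=1/r_{\eps-1},\qquad \chi(e_\eps)=0,\\
\chi(t_\eps)=0,\qquad \chi(a_\eps)=-1/r_\eps.
\end{gather*}
It is a cocycle, since $\chi(d_\eps)=1=\chi(t_{\eps-1})$. It vanishes on $d_{\eps-1}$ and $t_\eps$, hence along all bands leading out of $Z$. Evaluating $\chi$ on the boundary of $Z$ bounds the exponent of the unlocked syllable of $\sigma$ by a multiple of $\beta(Z)$ plus the exponents of the other syllables. Lemma \ref{one} bounds the latter.

To deduce \eqref{balance}, it remains to see that its right-hand side is at least $1$. Follow $\sigma$ through $Z$. Either $\sigma$ ends there, at a vertex of a free arc, or it meets a band leading out of $Z$, whose other end lies on a free arc or on another side. This proves \eqref{balance}.

Next, two given sides both meet at most eight outer blocks. Indeed, for fixed $\eps$, the $\eps$-blocks are disjoint subtrees of $\mathcal T_v$. If the paths of the two sides are disjoint, at most one of these subtrees meets both. Otherwise every subtree meeting both paths meets their common segment. If this segment is not an overlap, it has at most four vertices. If it is an overlap, a subtree that meets it and avoids its two ends consists of interior polygons.

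Summing \eqref{balance} now gives (1). For (2), choose for each outer block $Z$ meeting some side a side $\sigma_Z$ that meets it and maximises $\mu$. Apply \eqref{balance} with $\sigma=\sigma_Z$. For fixed $\eps$, the incidence graph of sides and $\eps$-blocks is planar, because these blocks are disjoint connected parts of a disc and the sides are disjoint arcs of its boundary. Contracting each block onto $\sigma_Z$ shows that the graph joining $\sigma_Z$ to the other sides meeting $Z$ is planar. Each of its edges arises from a bounded number of outer blocks, so \eqref{planar} gives (2).
\end{proof}

\begin{lem}\label{loose}
The loose syllables of an input side $\sigma$ have total size $\ls\mu(\sigma)$.
\end{lem}

\begin{proof}
Their partners are turning syllables of the same sizes on the output side $\sigma^*$. Those that satisfy (a) have total size $\ls\mu(\sigma)$, by Lemma \ref{blocks}(1). Timers contain no turning syllable, so each of the others lies on an interior polygon of a ridge between $\sigma^*$ and some side $\sigma''$.

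The opposite syllable on $\sigma''$ has the same size and is flanked by cells over $y_2$. Its partner on the input side $(\sigma'')^*$ is therefore turning and not loose, so it satisfies (a). By Lemma \ref{blocks}(1), the total size arising from $\sigma''$ is $\ls\mu(\sigma'')$. Finally $\sum_{\sigma''\ne\sigma^*}\mu(\sigma'')\le\mu(\sigma)$, by \eqref{mu}.
\end{proof}

Call a polygon \emph{ordinary} if it is not interior to a ridge or a timer, and call a syllable ordinary if its polygon is.

\begin{prop}\label{ordinary}
In each region, the ordinary syllables have total size $\ls n$.
\end{prop}

\begin{proof}
An ordinary syllable satisfies (a) or (c). Lemma \ref{blocks}(2) deals with (a). In a string between $\sigma$ and $\sigma'$, the syllables satisfying (c) come in opposite pairs of equal size. By Lemma \ref{loose}, their total size is $\ls\min(\mu(\sigma),\mu(\sigma'))$. We conclude by \eqref{planar}.
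\end{proof}

\section{Proof of Theorem \ref{gaga}}\label{ProofSection}

Since $G$ contains $\Z^2$, it is not hyperbolic, and its Dehn function is at least quadratic \cite{Ols}. For the upper bound, let $D$ be as in Section \ref{TimerSection}.

\begin{cla}\label{ord}
The ordinary polygons of a region $v$ have total area $\ls n\,n_v$.
\end{cla}

Let $\tau\le n_v$ be the number of $t$-letters on the free arcs of $v$. Each of these letters belongs to one polygon. Given a polygon $\Pi$ of type $j$, let $\tau_0$ be the number that belong to $\Pi$. Let $\tau_1\ge\tau_2\ge\cdots$ be the numbers that belong to the branches of $\mathcal T_v$ at $\Pi$, completed by zeros. The band $B_k$ leading to the $k$-th branch has at most $\min(\tau_k,\tau-\tau_k)$ cells. Put
$$\rho=\tau_0+\tau_3+\tau_4+\cdots,$$
so that $\tau-\tau_1=\tau_2+\rho$. Let $\ell$ be the number of $a$-letters of $\partial\Pi$ lying on syllables and free arcs.

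If $B_1$ and $B_2$ both contribute powers of $d_j$ to $\partial\Pi$, put $q=d_j$; otherwise put $q=t_j$. Rewrite $\partial\Pi$ in the basis $(a_j,q)$. It then has at most $2(\tau-\tau_1)$ letters $q^{\pm1}$ and $\ls\ell+\rho$ letters $a_j^{\pm1}$. The second bound is clear except when exactly one of $B_1,B_2$ contributes a power of $d_j$. In that case this band has $\ls\ell+\rho$ cells, because the $a$-exponent sum of $\partial\Pi$ is zero. Commuting the two kinds of letters, we get
$$\textnormal{area}(\Pi)\ls(\tau-\tau_1)(\ell+\rho)\le\tau\ell+(\tau-\tau_1)\rho.$$

By Proposition \ref{ordinary}, the sum of $\ell$ over the ordinary polygons is $\ls n$. To sum the other term, root $\mathcal T_v$ at a polygon all of whose branches carry at most $\tau/2$ of the $t$-letters. The root contributes at most $\tau^2$. At any other polygon $\Pi$, the branch containing the root carries at least $\tau/2$ letters, so we may take it to be the first branch. The number of ordered pairs of $t$-letters whose lowest common ancestor is $\Pi$ is then
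$$(\tau-\tau_1)^2-\sum_{k\ge2}\tau_k^2\ \ge\ (\tau-\tau_1)^2-\tau_2(\tau-\tau_1)=(\tau-\tau_1)\rho.$$
So the sum of $(\tau-\tau_1)\rho$ over all polygons is at most $2\tau^2\ls n\,n_v$, and the claim is proved.

\medskip

Give a timer of duration $h$ in a region over $K_i$, and each of its interior polygons, the \emph{weight} $(h-\xi_i)^2$. Since $\xi_i\notin\Z$, this weight is $\approx(1+|h|)^2$.

\begin{cla}\label{tim}
The interior polygons of all the timers of $D$ have total weight $\ls n^2$.
\end{cla}

Consider a timer of duration $h$ between sides $\sigma,\sigma'$ of a region $v$. We have $|h|\le n_v$. Each of the two sides carries a syllable of size at least $1+|h|$, so Lemma \ref{one} gives $1+|h|\ls\min(\mu(\sigma),\mu(\sigma'))$. By \eqref{planar}, the timers of $v$, each counted once, have total weight $\ls n\,n_v$. So the timers of $D$ have total weight $\ls n^2$.

Let $T_i$ be the total weight of the interior polygons of type $0$ in timers over $K_i$, and let $S_i$ be the corresponding total for types $1$ and $2$. The types run cyclically in a timer, so a timer with $k$ interior polygons of type $0$ has at most $2k+2$ others. Therefore
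\begin{equation}\label{ST}
S_i\le 2T_i+O(n^2).
\end{equation}

Now let $\Pi$ be a polygon counted in $T_i$, lying in a region $v$ and in a timer of duration $h$. Its unlocked syllable lies on an output side $\sigma$ and has exponent $\lambda_ih$. The partner $z$ of this syllable is straight, of type $1$ or $2$, with exponent $h'=\lambda_ih+c_i$. It lies on an input side and is not loose, so there are two cases.

In the first case, $z$ lies on an interior polygon of a timer. This timer has duration $h'$, and by \eqref{xi} the polygon has weight
$$(h'-\xi_{i+1})^2=\lambda_i^2(h-\xi_i)^2.$$
Distinct polygons $\Pi$ give distinct polygons counted in $S_{i+1}$.

In the second case, $z$ lies in an outer block. The weight of $\Pi$ is $\ls n_v\|z\|$. By Lemma \ref{blocks}(1), the syllables $z$ arising in this way from $\sigma$ have total size $\ls\mu(\sigma)$. By \eqref{mu}, the polygons $\Pi$ of the second case have total weight $\ls n\,n_v$ in $v$, hence $\ls n^2$ in $D$.

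Together with \eqref{ST}, this gives
$$\lambda_i^2\,T_i\le S_{i+1}+O(n^2)\le 2T_{i+1}+O(n^2).$$
Going once round $\Z/m\Z$, we obtain $4^lT_i\le 2^mT_i+O(n^2)$. Since $m<2l$, it follows that $T_i\ls n^2$. With \eqref{ST}, the claim is proved.

\begin{proof}[{\rm \bf Proof of Theorem \ref{gaga}}]
We count the cells of $D$.

\emph{Polygons.} The ordinary polygons have total area $\ls n^2$, by Claim \ref{ord}. Interior polygons of ridges have area zero. An interior polygon of a timer has perimeter $\ls1+|h|$, so its area is at most a constant times its weight, and Claim \ref{tim} applies.

\emph{Bands.} The bands of a ridge have no cells. A band of a timer has $|h|$ cells and bounds an interior polygon, so Claim \ref{tim} applies again. Every other band of a region $v$ has an end on a free arc or next to an ordinary syllable. By Proposition \ref{ordinary} there are $\ls n$ of these, each with at most $n_v$ cells.

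\emph{Corridors.} The number of cells of a corridor is at most a constant times the total size of the syllables of its input side. Such a syllable is ordinary or lies on an interior polygon of a timer. There are at most $n+1$ regions, so Proposition \ref{ordinary} and Claim \ref{tim} bound the total by $O(n^2)$.

Thus $D$ has area $\ls n^2$, and the Dehn function of $G$ is quadratic.

\medskip

It remains to prove that $N\ls n^\alpha$ whenever $x^N$ is represented by a loop $u$ of length $n$. We have $n\ge1$, since $\pi_1(\Gamma_0)$ injects into $G$. Let $D$ be a minimal diagram for $(Ea_0)^Nu^{-1}$. The path $\sigma_0=(Ea_0)^N$ lies on the boundary of a region $v_0$ over $K_0$. It has the form of an output side, and we treat it as an additional output side of $v_0$. The free arcs are now the subpaths of $u$ between its $s$-letters, so that $\sum_vn_v\le n+1$ still holds.

Root the tree of regions at $v_0$. The \emph{entrance} of a region is $\sigma_0$ for $v_0$, and its side facing the root otherwise. The other sides are \emph{exits}. The proof of Lemma \ref{one} applies unchanged to exits, since it only involves the regions beyond them. So does the proof of Lemma \ref{blocks}(1) when $\sigma$ is an entrance, since it only uses Lemma \ref{one} for the other sides. Moreover, the sum of $\mu$ over the exits of the regions of any fixed depth is at most $n+1$.

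For $j\ge1$, let $U_j$ be the set of straight unlocked syllables of exponent $h_j$ that lie on an input side which is the entrance of a region of depth $j$ over $K_j$. Here $h_j\approx2^{j/\alpha}$ is the sequence of Section \ref{ConstructionSection}.

The side $\sigma_0$ has $N-1$ straight unlocked syllables, all of exponent $1$. As $1$ is not a multiple of $\lambda_0=2$, none of them lies on an interior polygon of a timer. By Lemma \ref{blocks}(1), the number lying in outer blocks is $\ls n$. Each of the others is opposite, in a ridge, to a straight syllable of exponent $1$, whose partner belongs to $U_1$. Hence $N\le|U_1|+O(n)$.

An element of $U_j$ lies in an outer block or on an interior polygon of a timer of duration $h_j$. By Lemma \ref{blocks}(1), the number of elements of the first kind is $\ls n/h_j$. Each timer in question joins the entrance of a region to an exit $\sigma'$, which determines it and satisfies $h_j\ls\mu(\sigma')$ by Lemma \ref{one}. So there are $\ls n/h_j$ such timers. If one of them has $k$ interior polygons of type $0$, it contains at most $2k+2$ elements of $U_j$, and the partners of its $k$ unlocked syllables of type $0$ belong to $U_{j+1}$. Therefore
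$$|U_j|\le2|U_{j+1}|+O(n/h_j).$$

If $U_1$ is empty, then $N\ls n$ and we are done. Otherwise let $J$ be the largest index with $U_J$ non-empty. Lemma \ref{one}, applied to the partner of an element of $U_J$, gives $2^{J/\alpha}\approx h_J\ls n$. Hence
$$N\ls n+\sum_{j=1}^J2^j\,\frac{n}{2^{j/\alpha}}\ls n\,2^{J(1-1/\alpha)}\ls n^\alpha.$$
The reverse inequality $|x^N|\ls N^{1/\alpha}$ was proved in Section \ref{ConstructionSection}.
\end{proof}

\end{document}
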